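\documentclass{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
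\newcommand{\oB}{\overline{B}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\on}{\ \mathrm{on}\ }
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hur}{hur}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}

\title{Strong reciprocity for curves over local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a proper flat curve over a local ring $A$ with infinite residue field. In every weight $n$, after inverting $6$ and $(n-2)!$, we construct a canonical null-homotopy of the total residue map on the last two terms of Goncharov's complex of good functions on $C$. For $n=3$ and $A=k[t]/(t^2)$ this recovers \"Unver's infinitesimal strong reciprocity theorem. For smooth curves over Artinian rings with algebraically closed residue field, we also remove the goodness hypothesis, with rational coefficients. The proof uses Segre classes to split the truncated complex off $K$-theory.
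\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve over an algebraically closed field $k$. By Suslin's reciprocity law, the residues of an element of $K_n^M(k(C))$ add up to zero in $K^M_{n-1}(k)$. Up to torsion, the Milnor $K$-groups are the top cohomology groups of Goncharov's complexes \cite{G1}
$$
\Gamma(F,n):\quad B_n(F)\to\cdots\to B_2(F)\otimes\Lambda^{n-2}F^\times\to\Lambda^nF^\times .
$$
The strong reciprocity conjecture \cite[\S 6]{G2} predicts that the sum of the residue maps is homotopic to zero as a map of complexes.

\"Unver \cite[Theorem 3.4.4]{U1} proved an infinitesimal form of this conjecture. His theorem has three restrictions. The base ring is $k_2=k[t]/(t^2)$, with $k$ algebraically closed of characteristic $0$. The weight is $3$. The functions are \emph{good}: near each point, they are a unit times a power of a uniformizer fixed in advance. We relax all three.

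Let $A$ be a local ring with infinite residue field. Let $C$ be a proper, flat, finitely presented curve over $A$, and $\cP$ a set of pairwise disjoint sections of its smooth locus. The completion of $C$ along $c\in\cP$ is isomorphic to $A[[s]]$. A \emph{good function} is a unit on the complement of finitely many members of $\cP$ whose expansion along each of them lies in $s^{\Z}A[[s]]^\times$. Let $G(C,\cP)$ be the group of good functions. For $A=k_2$, with one section through each closed point of a smooth $C$, this is the group $k(C_2,\cP_2)^\times$ of \cite{U1}.

For a group of units $G$, let $\oB_n(G)$ be the quotient of $B_2(G)\otimes\Lambda^{n-2}G$ by the elements $\{x\}\otimes x\wedge\cdots$. The complex
$$
\oG(G,n):\quad \oB_n(G)\xrightarrow{\ \delta\ }\Lambda^nG
$$
is the truncation $\tau_{\ge n-1}$ of Goncharov's complex, for any definition of $B_3$. Let $\Res$ be the sum of the residue maps along the members of $\cP$.

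\begin{thmA}
Let $n\ge3$ and $G=G(C,\cP)$. After inverting $6$ and $(n-2)!$, there is a canonical map $h$ for which the diagram
$$
\xymatrix{
\oB_n(G)\ar[r]^{\delta}\ar[d]_{\Res}&\Lambda^nG\ar[d]^{\Res}\ar@{.>}[dl]_{h}\\
\oB_{n-1}(A^\times)\ar[r]^{\delta}&\Lambda^{n-1}A^\times}
$$
commutes. The maps $h$ commute with base change in $A$, and $h(\omega\wedge a)=h(\omega)\wedge a$ for $a\in A^\times$. For $n=3$ we have $h(\Lambda^2G\wedge A^\times)=0$.
\end{thmA}

The ring $A$ need not be henselian or noetherian, and need not contain a field. For functions that are not good, such as $(s+t)/s$ over $k_2$, the residue itself has to be constructed.

\begin{thmB}
Suppose that $A$ is Artinian with algebraically closed residue field, and use rational coefficients. The residue of good elements extends to maps of complexes
$$
\res':\oG(A((s))^\times,n)\to\oG(A^\times,n-1)[-1],
$$
linear over $\Lambda^*A^\times$, with the following property. Let $C/A$ be any connected smooth projective curve, with generic point $\eta$ and any uniformizers at its closed points. Then the sum of the maps $\res'$ over all closed points is homotopic to zero on $\oG(\cO_{C,\eta}^\times,n)$, for all $n\geq 3$. The homotopy is linear over $\Lambda^*A^\times$ and extends the map $h$ of Theorem A.
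\end{thmB}

The closest earlier results are the following. Goncharov treated curves of genus at most one over a field in weight three \cite{G2}. Rudenko \cite{R} proved the reciprocity law for the complexes $\oG$ in all weights over $\mathbb{C}$. Bolbachan \cite{B1,B2} constructed canonical homotopies over algebraically closed fields of characteristic $0$. Both work with rational coefficients. \"Unver extended his weight three theorem to $k[t]/(t^m)$ in characteristic $0$ \cite{U2}. In characteristic $p\ge5$ he constructed regulators over $k_2$, which he expected to come from a map to $B_2(k_2)$ \cite{U3}. The weight two analog of Theorem B is the reciprocity law for the Contou-Carr\`ere symbol \cite{AP}.

Our argument starts in $K$-theory, where the total residue is null-homotopic by localization, as in \cite{MY,BGW}. The problem is to bring this homotopy back to $\oG$. Let $P_n(A)$ be the $n$-th homotopy group of the fibre of $\Sigma^\infty_+BA^\times\to\bK(A)$. Pulling back a universal element gives a map $\phi:\oB_n(A^\times)\to P_n(A)$. The main step, Theorem \ref{retract}, is that $\phi$ has a natural left inverse once $6$ and $(n-1)!$ are inverted. In particular, $H^{n-1}(\Gamma(A,n))_\Q$ is a natural direct summand of $(K_{n+1}(A)/K^M_{n+1}(A))_\Q$. For fields of characteristic $0$, Bolbachan \cite{B2} identified this group with motivic cohomology; see also \cite{KRS} for the relation with the homology of general linear groups.

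The left inverse is a Segre class of $GL_N(A)$ relative to the monomial matrices. Several of its ingredients have earlier models. Suslin used monomial matrices in weight two \cite{Su}, and the factor $(n-1)!$ arises as it does for Milnor $K$-theory \cite{NS}. Elkik \cite{E} defined Segre classes through Deligne pairings on projective bundles. Universal elements were used by de Jeu \cite{dJ}, following Bloch. Propositions \ref{line} and \ref{plane} are versions over $A$ of Goncharov's law on $\PP^1$ and of a special case of Bolbachan's law on surfaces.

For $n=3$ the truncation loses nothing. For $n\ge4$ we do not prove the conjecture in the degrees below $n-1$. We also do not know whether the denominators are needed.

{\bf Outline.} The Segre classes are constructed in \S 2, and $\phi$ and its left inverse in \S 3. In \S 4 we prove Theorems A and B and compare $h$ with the infinitesimal Chow dilogarithm.

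{\bf Notation.} Rings are commutative. Throughout, $A$ is a local ring with maximal ideal $\m$ and infinite residue field. Put $R=\Z[1/6]$. Bloch groups, homology groups and homotopy groups are tensored with $R$. We write $\Lambda G$ for the exterior algebra of $G\otimes R$, with product denoted by juxtaposition, and $[g]\in\Lambda^1G$ for the class of $g$. We put $\Lambda=\Lambda A^\times$. Modules over these algebras are right modules.

\section{Segre classes with values in the Bloch complex}

\subsection{The complexes}

Let $O$ be a ring and $G\subseteq O^\times$ a subgroup containing $-1$. Put $G^\flat=\{x\mid x,1-x\in G\}$. The group $B_2(G)$ has generators $\{x\}$ for $x\in G^\flat$, and relations $\{x\}+\{1-x\}=\{x\}+\{1/x\}=0$ and
\begin{equation}\label{five}
\{x\}-\{y\}+\Big\{\frac yx\Big\}-\Big\{\frac{1-x^{-1}}{1-y^{-1}}\Big\}+\Big\{\frac{1-x}{1-y}\Big\}=0\qquad(x-y\in G).
\end{equation}
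For $G=A^\times$ this is the usual $B_2(A)$, because \eqref{five} implies the other relations. Indeed, comparing $(x,y)$ with $(1-y,1-x)$ shows that $\{x\}+\{1-x\}$ is a constant $c$. Adding the relations for $(x,y)$, $(y,x)$ and their inverses gives $2(\{y/x\}+\{x/y\})=0$. Summing over the six cross-ratios of four points then gives $3c=0$.

We write $\langle p_0,p_1,p_2,p_3\rangle$ for the symbol of the cross-ratio, with $\langle\infty,0,1,x\rangle=\{x\}$. It is alternating, and \eqref{five} says that its alternating sum over the five points $\infty,0,1,x,y$ vanishes.

Let $\oB(G)=\bigoplus_{n\ge2}\oB_n(G)$ be the quotient of $B_2(G)\otimes\Lambda G$ by the $\Lambda G$-submodule generated by the elements $\{x\}[x]$. Then also $\{x\}[1-x]=0$. Put $\delta(\{x\}\omega)=[1-x][x]\omega$. We abbreviate $\oB(A^\times)$ to $\oB$, and put $\oB_n=0$ for $n\le1$.

\begin{lemma}\label{kappa}
For $\beta,\gamma\in B_2(A)$ we have $\beta\,\delta\gamma=\gamma\,\delta\beta$ in $\oB_4$.
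\end{lemma}

\begin{proof}
Multiply \eqref{five} by $([x]-[y])([1-x]-[1-y])$. The last three terms vanish, leaving $\{x\}[y][1-y]=\{y\}[x][1-x]$. This proves the claim for $\{x\}$ and $\{y\}$ when $x-y$ is a unit. In general, \eqref{five} with a general auxiliary element expresses $\{y\}$ through symbols $\{y'\}$ with $x-y'$ a unit.
\end{proof}

Let $G_s=s^\Z A[[s]]^\times$. The residue $\res:\Lambda^nG_s\to\Lambda^{n-1}$ is contraction with the order in $s$, followed by evaluation at $s=0$. Each $f\in G_s^\flat$ has a value $f(0)\in(A^\times)^\flat\cup\{0,1,\infty\}$. As in \cite{G1,U1}, we put $\{0\}=\{1\}=\{\infty\}=0$ and
$$
\res(\{f\}\omega)=\{f(0)\}\res(\omega).
$$
To see that this respects \eqref{five}, note that the values of $\infty,0,1,x,y$ at $s=0$ are pairwise equal or disjoint. If no value occurs three times, each term specializes to the symbol of its four values, read as $0$ if two agree, and the sum is zero. If a value occurs three times, the two terms containing those three points cancel and the others vanish. The remaining relations are clearly respected. The map $\res$ is $\Lambda$-linear and commutes with $\delta$.

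\subsection{Reciprocity on a line}

Let $Y\simeq\PP^1_A$ be given with finitely many disjoint sections, called marked points. Let $G_Y$ be generated by $A^\times$ and the ratios of their linear equations. Call $f\in G_Y^\flat$ \emph{linear} if it is constant or an isomorphism $Y\to\PP^1_A$.

\begin{proposition}\label{line}
There is a unique $\Lambda$-linear map $h_Y:\Lambda G_Y\to\oB$ which sends $\Lambda^nG_Y$ to $\oB_{n-1}$ and satisfies
$$
h_Y(\delta\{f\}\,\omega)=\Res(\{f\}\omega)
$$
for all linear $f$ and all $\omega\in\Lambda G_Y$. Moreover $\delta h_Y=\Res$.
\end{proposition}

\begin{proof}
We may suppose that there is a marked point. Choose a coordinate $t$ in which the marked points are $\infty,z_1,\dots,z_r$. Put $\eta_i=[t-z_i]$ and $e_{ij}=\langle\infty,z_i,z_j,t\rangle=-e_{ji}$. Then $\Lambda G_Y$ is free over $\Lambda$ on the monomials in the $\eta_i$, and
$$
\delta e_{ij}=(\eta_j-[z_j-z_i])(\eta_i-[z_j-z_i]).
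$$
Take the $\Lambda G_Y$-submodule of $\oB(G_Y)$ generated by the $\{f\}$ with $f$ linear. Let $M$ be its quotient by the submodule generated by the elements $\gamma\,\delta e_{ij}-e_{ij}\,\delta\gamma$, for $\gamma\in B_2(A)$. Both $\delta$ and $\Res$ are defined on $M$, the latter by Lemma \ref{kappa}. By the five-term relation,
\begin{equation}\label{eijl}
\langle z_i,z_j,z_l,t\rangle=e_{ij}+e_{jl}+e_{li}-\langle\infty,z_i,z_j,z_l\rangle .
\end{equation}
So $M$ is generated by $B_2(A)$ and the $e_{ij}$.

Give $e_{ij}$ order $2$, $\eta_i$ order $1$, and constants order $0$. Modulo terms of lower order,
$$
e_{ij}\eta_i\equiv0,\qquad e_{jl}\eta_i\equiv e_{li}\eta_j,\qquad\gamma\,\eta_j\eta_i\equiv e_{ij}\,\delta\gamma .
$$
The first two come from the relation $\{f\}[f]=0$, applied to $e_{ij}$ and to \eqref{eijl}. They show that $e_{i_1i_2}\eta_{i_3}\cdots\eta_{i_d}$ is alternating in all its indices modulo lower order. By induction on the order, $M$ is spanned over $\Lambda$ by
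\begin{enumerate}
\item[(a)] the elements $e_{i_1i_2}\eta_{i_3}\cdots\eta_{i_d}$ with $i_1<\dots<i_d$ and $d\ge2$;
\item[(b)] the elements $\gamma$ and $\gamma\eta_i$ with $\gamma\in B_2(A)$.
\end{enumerate}
Comparing leading terms, we see that $1$, the $\eta_i$, and the $\delta\mu$ with $\mu$ of type (a) form a $\Lambda$-basis of $\Lambda G_Y$. We must put $h_Y(1)=h_Y(\eta_i)=0$ and $h_Y(\delta\mu)=\Res\mu$, and we do so.

On elements of type (b), both $h_Y\delta$ and $\Res$ vanish, since $\Res\eta_i=0$. Hence $h_Y\delta=\Res$ on $M$. The identity $\delta h_Y=\Res$ holds on the basis, hence everywhere.
\end{proof}

By uniqueness, $h_Y$ is compatible with isomorphisms, with base change, and with adding marked points.

\subsection{Reciprocity on a plane}

A finite set of hyperplanes in $\PP^{N-1}_A$ is \emph{generic} if any $N$ or fewer of their equations are linearly independent modulo $\m$. For a divisor $D$, we write $\res_D$ for contraction with the order along $D$, followed by restriction to $D$.

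\begin{proposition}\label{plane}
Let $L_0,\dots,L_r$ be a generic set of lines in $\PP^2_A$, with equations $\ell_i$. Let $G$ be generated by $A^\times$ and the $\ell_i/\ell_j$. Then $\sum_ih_{L_i}(\res_{L_i}\omega)=0$ for all $\omega\in\Lambda G$.
\end{proposition}

\begin{proof}
We may assume $r\ge1$. Put $p_{ij}=L_i\cap L_j$. Choose $o\in\PP^2(A)$ which, modulo $\m$, lies on no $L_i$ and on no line through two of the $p_{ij}$. Let $L_{ij}$ be the line through $o$ and $p_{ij}$, with equation $m_{ij}$. Let $G'$ be generated by $A^\times$ and the ratios of all the $\ell_i$ and $m_{ij}$.

Blow up $o$ and the $p_{ij}$. The strict transforms of the lines and the exceptional curves form a relative normal crossings divisor. Each component $D$ is a line, marked by its crossing points. Put
$$
\Phi(\omega)=\sum_Dh_D(\res_D\omega),\qquad\omega\in\Lambda G'.
$$
Suppose that $\omega\in\Lambda G$. Its residues along the $L_{ij}$ and along the curve over $o$ vanish. Its residue along the curve over $p_{ij}$ lies in $\Lambda+[\ell_i/\ell_j]\Lambda$, which $h_D$ kills. So it suffices to show that $\Phi=0$.

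Take three concurrent lines among the $L_i$ and $L_{ij}$, and let $f$ be the projection from their common point which sends them to $0,1,\infty$. It is a morphism on the blow-up. Its restriction to each $D$ is linear or is constantly $0$, $1$ or $\infty$. Proposition \ref{line} gives
$$
\Phi(\delta\{f\}\,\omega)=\sum_D\sum_{p\in D}\{f(p)\}\res_p\res_D\omega ,
$$
where $p$ runs over the crossing points. The two terms belonging to each $p$ cancel, since contractions anticommute. So $\Phi$ kills the ideal generated by these $\delta\{f\}$.

Put $\lambda_i=[\ell_i/m_{01}]$ and $\nu_{ij}=[m_{ij}/m_{01}]$, and work modulo this ideal. The triple $L_i,L_j,L_{ij}$ rewrites $\lambda_i\lambda_j$ as a sum of terms with at most one $\lambda$. The triple $L_{01},L_{ij},L_{i'j'}$ rewrites $\nu_{ij}\nu_{i'j'}$ as a sum of terms with no $\lambda$ and at most one $\nu$. Thus the quotient is generated over $\Lambda$ in degrees at most $2$. The map $\Phi$ is $\Lambda$-linear and sends $\Lambda^nG'$ to $\oB_{n-2}$, so it vanishes.
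\end{proof}

\subsection{The complex of hyperplanes}

Fix $N\ge2$, and regard $A^N$ as the module of linear forms on $\PP^{N-1}_A$. Let $\Div$ be the free $R$-module on the hyperplanes. Let $\tilde V$ be generated by $\Lambda^1$ and symbols $[\ell]$, for $\ell\in A^N$ unimodular, with the relations $[a\ell]=[a]+[\ell]$. It is an extension of $\Div$ by $\Lambda^1$. Let $V\subset\tilde V$ be the preimage of the divisors of degree zero. For a set $S$ of hyperplanes, let $\tilde V_S$ and $V_S$ be the parts with divisor supported on $S$.

Let $\iota_H$ be contraction with the multiplicity of $H$. On $\Sym(\Div)\otimes\Lambda\tilde V$ we have two anticommuting differentials
$$
d=\sum_HH\iota_H,\qquad\iota=\sum_H\iota_H .
$$
We call the exterior degree the \emph{degree}, and the sum of the symmetric and exterior degrees the \emph{weight}. The subalgebra $\cD=\Sym(\Div)\otimes\Lambda V$ is a commutative differential graded algebra under $d$, on which $GL_N=GL_N(A)$ acts. Scalar matrices act trivially on $\cD$.

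Put $H_S=\prod_{H\in S}H$. Let $\cK$ be spanned by the elements $H_S\,\omega$ with $\omega\in\Lambda\tilde V_{S'}$, where $S$ and $S'$ are disjoint and $S\sqcup S'$ is generic. Define $\cS\subset\cD$ in the same way, using $V_{S'}$. For a generic set $P$, define $\cK^P$ and $\cS^P$ by requiring that $S\sqcup S'\sqcup P$ be generic.

Choose an equation $\ell_H$ for each $H$. Each of these complexes $\cX$ then becomes $\overline\cX\otimes\Lambda$, where $\overline\cX=\cX\otimes_\Lambda R$ is a complex of free $R$-modules. We denote the parts of weight $w$ by $\cX(w)$ and $\overline\cX(w)$.

\begin{lemma}\label{resolution}
The kernel and the image of $\iota$ on $\cK^P$ both equal $\cS^P$. For $w\ge0$, the complexes $\overline\cS{}^P(w)$ and $\overline\cD(w)$ are resolutions of $R$, with the augmentation sending each product of $w$ hyperplanes to $1$.
\end{lemma}

\begin{proof}
Clearly $\operatorname{im}\iota\subseteq\cS^P\subseteq\ker\iota$. Let $\iota z=0$. Since the residue field is infinite, there is an $H$ with $[\ell_H]z\in\cK^P$, and then $z=\iota([\ell_H]z)$. This proves the first assertion, and gives exact sequences
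$$
0\to\overline\cS{}^P(w)\to\overline\cK{}^P(w)\xrightarrow{\ \iota\ }\overline\cS{}^P(w-1)[1]\to0 .
$$
The middle term is a direct sum of tensor products of $w$ complexes $R[\ell_H]\xrightarrow{\sim}RH$. So it is acyclic for $w>0$. The connecting map sends the class of a cycle $z$ to that of $Hz$, for $H$ general. The claim for $\cS^P$ follows by induction on $w$. Finally, $\overline\cD$ is the Koszul complex of the regular sequence $(H-H_0)_{H\ne H_0}$ in $\Sym(\Div)$, for any fixed $H_0$.
\end{proof}

Regard $\oB\xrightarrow{\delta}\Lambda$ as a chain complex, with $\Lambda^n$ in degree $n$ and $\oB_n$ in degree $n+1$, both of weight $n$.

\begin{proposition}\label{integral}
There is a $GL_N$-invariant, $\Lambda$-linear chain map $I:\cS\to(\oB\to\Lambda)$, lowering the weight by $N-1$, which is given as follows. For $\omega\in\Lambda V_{S'}$ and $Y=\bigcap_{H\in S}H$,
$$
I(H_S\,\omega)=\begin{cases}\omega|_Y\in\Lambda&\text{if }|S|=N-1,\\ h_Y(\omega|_Y)\in\oB&\text{if }|S|=N-2,\\ 0&\text{otherwise.}\end{cases}
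$$
\end{proposition}

\begin{proof}
The formula defines $I\circ\iota$ on each $H_S\Lambda\tilde V_{S'}$, compatibly with enlarging $S'$. The module $\cK$ is free on the monomials $H_S\prod_{H\in S'}[\ell_H]$, so we obtain a map on $\cK$. It kills $\operatorname{im}\iota=\ker\iota$, because $\iota^2=0$ on each $H_S\Lambda\tilde V_{S'}$. Hence it descends to $\cK/\ker\iota\simeq\cS$, and $I$ is well defined.

The identity $Id=\delta I$ is Proposition \ref{line} for $|S|=N-2$ and Proposition \ref{plane} for $|S|=N-3$. In the other cases both sides vanish. Invariance follows from the uniqueness of $h_Y$.
\end{proof}

Let $\bar I:\cS\to\oB$ be the $\oB$-component of $I$. It satisfies $\bar Id=0$.

\subsection{Construction of the classes $s_n$}\label{construction}

Let $M_N\subset GL_N$ be the group of monomial matrices, and $E=\{E_1,\dots,E_N\}$ the set of coordinate hyperplanes. The subcomplex
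$$
\cJ=E_1\cdots E_N\,\cS^E\subset\cS
$$
is stable under $M_N$ and is killed by $I$. It is the part of $\cS$ with $S\supseteq E$, so it is a direct summand in each degree.

Let $W(\cX)$ be the complex of $\Lambda$-linear maps $\cX\to\oB$ which lower the weight by $N-1$. Forgetting the group action,
$$
W(\cX)=\prod_{n\ge2}\operatorname{Hom}_R\big(\overline\cX(N-1+n),\oB_n[n+1]\big).
$$
By Lemma \ref{resolution}, $\overline\cJ(w)\to\overline\cS(w)$ is a quasi-isomorphism for $w\ge N$. Hence $W(\cS/\cJ)$ is acyclic, and so is the product total complex of cochains of $M_N$ with values in it. In that complex, $\bar I$ is the coboundary of a cochain $\kappa$, which is unique up to a coboundary. The pair $(\bar I,\kappa)$ therefore defines a canonical class in relative hypercohomology,
$$
[I]\in H^0(GL_N,M_N;W(\cS)).
$$

Next choose a hyperplane $H$ with equation $\ell$. The pair $(H,\ g\mapsto[g\ell]-[\ell])$ is a cocycle with values in $\cD(1)=(V\to\Div)$; we fix the sign convention for total complexes accordingly. Its class
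$$
\xi\in H^0(GL_N,\cD(1))
$$
does not depend on $\ell$, since two choices differ by the coboundary of $[\ell]-[\ell']$. The inclusion $\cS\to\cD$ is a quasi-isomorphism by Lemma \ref{resolution}. So we may regard $\xi^w$ as an element of $H^0(GL_N,\cS(w))$.

\begin{definition}
The $n$-th \emph{Segre class} is
$$
s_n=[I]\cup\xi^{N-1+n}\in H^{n+1}(GL_N,M_N;\oB_n),
$$
where the product uses the evaluation $W(\cS)\otimes\cS\to\oB$. We also write $s_n$ for the induced map $H_{n+1}(GL_N,M_N)\to\oB_n$. In particular $s_1=0$.
\end{definition}

\subsection{Properties of the classes $s_n$}

Let $\alpha\in H_{n+1}(GL_N,M_N)$ and $a\in A^\times$, and consider $\alpha\times a\in H_{n+2}(GL_N\times A^\times,M_N\times A^\times)$. Write $\alpha*a$ for its image under block sum, and $\alpha\otimes a$ for its image under scalar multiplication.

\begin{proposition}\label{properties}
There are signs $\epsilon_n$, depending only on $n\ge1$, such that the following hold.
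\begin{enumerate}
\item[(P1)] $s_n$ is natural in $A$, and $\delta s_n$ vanishes on the image of $H_{n+1}(GL_N)$.
\item[(P2)] $s_n$ is compatible with the inclusions $GL_N\subset GL_{N+1}$.
\item[(P3)] $s_{n+1}(\alpha*a)=\epsilon_n\,s_n(\alpha)[a]$.
\item[(P4)] $s_{n+1}(\alpha\otimes a)=\epsilon_n(N+n)\,s_n(\alpha)[a]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Naturality is clear. On an absolute class $\alpha$, the value of $s_n$ is obtained by applying the invariant chain map $I$ to $\xi^{N-1+n}\cap\alpha\in H_{n+1}(GL_N,\cS)$. So it lies in $\ker\delta$. This proves (P1).

Let $\chi\in H^1(GL_N\times A^\times,\Lambda^1)$ be the second projection. For any relative class $u$ of degree $n+1$ with values in $\oB_n$, we have $(u\cup\chi)(\alpha\times a)=\epsilon_nu(\alpha)[a]$ with a universal sign. This defines $\epsilon_n$.

For (P2) and (P3), work in rank $N+1$ with the subgroups $GL_N\times A^\times$ and $M_N\times A^\times$. Put $\cS'=\cS^{\{E_{N+1}\}}$ and $\cJ'=E_1\cdots E_N\,\cS^E$. There are two equivariant maps of pairs,
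$$
(\cS_{N+1},\cJ_{N+1})\xleftarrow{\ \mu\ }(\cS',\cJ')\xrightarrow{\ r\ }(\cS_N,\cJ_N),
$$
where the subscript gives the rank. Here $\mu$ is multiplication by $E_{N+1}$, and $r$ is restriction to $E_{N+1}$. By the definition of $I$ we have $I\mu=Ir$. As in \S\ref{construction}, the complex of maps $\cS'/\cJ'\to\oB$ lowering the weight by $N-1$ is acyclic. Therefore $\mu^*[I]=r^*[I]$.

The map $r$ extends to an algebra homomorphism on the subalgebra of $\cD$ formed with the hyperplanes not congruent to $E_{N+1}$ modulo $\m$. This subalgebra is quasi-isomorphic to $\cS'$, by the proof of Lemma \ref{resolution}. Representing $\xi$ by means of $E_1$ shows that $r(\xi^w)=\xi^w$. Representing it by means of $E_{N+1}$ shows that $\xi=E_{N+1}+\chi$. Pairing $[I]$ with $\xi^{N+n}=\xi^{N-1+n}(E_{N+1}+\chi)$, we get
$$
s_n^{(N+1)}=s_n^{(N)}+s_{n-1}^{(N+1)}\cup\chi
$$
on $(GL_N\times A^\times,M_N\times A^\times)$, where $s^{(N)}_n$ is pulled back from the first factor. Restriction to $GL_N$ gives (P2). Evaluating the identity for $n+1$ on $\alpha\times a$ gives (P3).

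For (P4), let $m,p:GL_N\times A^\times\to GL_N$ be multiplication and projection. Scalars act trivially on $\cD$, so $m^*[I]=p^*[I]$, by the uniqueness of $\kappa$. The cocycle for $\xi$ shows that $m^*\xi=p^*\xi+\chi$. Hence
$$
m^*s_{n+1}=\sum_{j\ge0}\binom{N+n}{j}\,p^*s_{n+1-j}\cup\chi^j .
$$
Only the term $j=1$ contributes to the value on $\alpha\times a$.
\end{proof}

We also need to identify $s_2$ in rank two. For a ring $O$, let $T\subset\Delta\subset GL_2(O)$ be the diagonal and upper triangular subgroups. Let $\cC_j$ be the module of alternating chains on $j+1$ pairwise disjoint points of $GL_2/\Delta\subseteq\PP^1(O)$. The augmentation gives a natural map
$$
H_3(GL_2,\cC/\cC_0)\to H_3(GL_2,\Cone(\cC_0\to R))=H_3(GL_2,\Delta).
$$
For $O=A$ it is an isomorphism, since $\cC$ is then a resolution of $R$. So the cross-ratio $\cC_3\to B_2(A)$ induces a map $cr:H_3(GL_2,\Delta)\to B_2(A)$.

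\begin{proposition}\label{crossratio}
On $H_3(GL_2(A),T)$ we have $s_2=\pm cr$, with a universal sign.
\end{proposition}

\begin{proof}
Let $F$ be a resolution of $R$ by $GL_2$-modules, and $F'$ a $T$-stable subcomplex which is also a resolution of $R$. An invariant chain map $F\to B_2(A)[3]$ killing $F'$ defines a map
$$
H_3(GL_2,T)\simeq H_3\Cone(F'_{hT}\to F_{hGL_2})\to B_2(A),
$$
where the subscripts denote group chains. This map is unchanged under morphisms of such data.

Take $N=2$. Since $\oB_{\le1}=0$, the map $\bar I$ factors in weight $3$ through $\overline\cS(3)$. The class $\xi^3$ maps to $1\in H^0(GL_2,\overline\cS(3))=R$. So $s_2$ is the map defined by $(\overline\cS(3),\overline\cJ(3),\bar I)$.

Identify $\cC_j$ with the part of $\overline\cK$ of degree and weight $j+1$, with differential $\iota$. The truncation $\cC'=(\cC_3/\iota\cC_4\to\cC_2\to\cC_1\to\cC_0)$ is a resolution of $R$, and $\iota$ identifies its top term with that of $\overline\cS(3)$. Define $\overline\cS(3)\to\cC'$ to be this identification in degree $3$, and in degrees $2,1,0$ by
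\begin{gather*}
H_1\omega\mapsto\tfrac13[\ell_1]\omega,\qquad H_1H_2\omega\mapsto\tfrac16([\ell_1]+[\ell_2])\omega,\\
H_1H_2H_3\mapsto\tfrac13([\ell_1]+[\ell_2]+[\ell_3]),
\end{gather*}
where $\ell_i=\ell_{H_i}$. This is an equivariant map of resolutions, because $\iota\omega=0$ and $\sum_H[\ell_H]\iota_H\omega=\deg(\omega)\,\omega$. It identifies $\bar I$ with minus the cross-ratio, since
$$
h_{\PP^1}([t][t-1][t-x])=-\Res(\{t\}[t-x])=-\{x\}.
$$

Let $F'\subset\cC'$ be the chains of the cone, with vertex $E_1$, over the $1$-skeleton of the link of $E_1$. It is a $T$-stable resolution of $R$ which vanishes in degree $3$. It contains both $RE_1\subset\cC_0$ and the image of $\overline\cJ(3)$. So $s_2$ is, up to sign, the map defined by $(\cC',RE_1)$ and the cross-ratio. By Shapiro's lemma $(RE_1)_{h\Delta}\simeq(\cC_0)_{hGL_2}$, and this map is $cr$.
\end{proof}

\section{The Bloch complex as a retract of $K$-theory}

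\subsection{$K$-theory relative to symbols}

Let $\bK$ be the non-connective $K$-theory of perfect complexes. We use localization, the projection formula, and direct images for proper flat finitely presented maps, with their compatibility with base change \cite{TT}. We also use the following facts.
\begin{enumerate}
\item[(K1)] $K$-theory with supports in a principal Cartier divisor of an affine scheme is unchanged by completion along the divisor. For $j\ge0$, $K_j(A[[s]]\on s)$ is the $K$-group of the category of finite free $A$-modules with a nilpotent endomorphism $s$ \cite[V.7, V.8]{W}.
\item[(K2)] D\'evissage and homotopy invariance hold for regular noetherian rings, and $K_j(\Z)[1/6]=0$ for $1\le j\le4$ \cite[Chapters V, VI]{W}.
\item[(K3)] For a group $G$, the group completion of $\coprod_NB(G\wr S_N)$ is $\Omega^\infty\Sigma^\infty_+BG$ \cite{Se}.
\item[(K4)] The kernel of $K^M_n(A)\to K_n(A)$ is killed by $(n-1)!$ \cite{NS}.
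\end{enumerate}

Put $\bS(G)=\Sigma^\infty_+BG$. For a quasi-compact, quasi-separated scheme $U$ and a subgroup $G\subseteq\cO(U)^\times$, there is a natural map of commutative ring spectra
$$
\bA(U,G)=\big(\bS(G)\to\bK(U)\big).
$$
We invert $6$ in these spectra and regard $\bA(U,G)$ as an object of the $\infty$-category of arrows. Let $\bF(U,G)$ be its fibre and $P_n(U,G)=\pi_n\bF(U,G)$. We omit $G$ when it is the full group of units. There is an exact sequence
$$
\pi_{n+1}\bS(G)\to K_{n+1}(U)\to P_n(U,G)\xrightarrow{\ b\ }\pi_n\bS(G)\to K_n(U).
$$
The map $G\to\pi_1\bS(G)$ extends to a ring homomorphism $\Lambda G\to\pi_*\bS(G)$, which we leave out of the notation. It is an isomorphism after tensoring with $\Q$. If $G\simeq\{\pm1\}\times\Z^r$, it is already an isomorphism in degrees at most $4$, since $6$ is inverted. Thus $P_*(U,G)$ is a $\Lambda G$-module, and $b$ is linear.

For a ring $O$, let $X=\Omega^\infty\bK(O)$ and $Y=\Omega^\infty\bS(O^\times)$, formed before inverting $6$. Let $X_N$ and $Y_N$ be the components of $N\in\Z$. By (K3) and the group completion theorem, $H_*(X_0,Y_0)=\varinjlim H_*(GL_N(O),M_N(O))$. For $n\ge1$ we obtain the Hurewicz map
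$$
\hur:P_n(O)=\pi_{n+1}(X_0,Y_0)\to\varinjlim H_{n+1}(GL_N(O),M_N(O)).
$$

\subsection{The map $\phi$}

Consider the rings
$$
O_1=\Z\big[x,\tfrac1{x(1-x)}\big],\qquad O_2=O_1\big[y,\tfrac1{y(1-y)(x-y)}\big].
$$
By localization and (K2),
\begin{align*}
K_j(O_1)&=K_j(\Z)\oplus K_{j-1}(\Z)[x]\oplus K_{j-1}(\Z)[1-x],\\
K_j(O_2)&=K_j(O_1)\oplus K_{j-1}(O_1)[y]\oplus K_{j-1}(O_1)[1-y]\oplus K_{j-1}(O_1)[x-y].
\end{align*}
So $K_j(O_1)=0$ for $j=2,3,4$, $K_3(O_2)=0$, and $K_2(O_2)$ is generated by symbols. It follows that
\begin{equation}\label{universal}
\begin{gathered}
b:P_2(O_1)\xrightarrow{\sim}\Lambda^2O_1^\times=R\,[1-x][x],\qquad P_3(O_1)=0,\\
b:P_2(O_2)\hookrightarrow\Lambda^2O_2^\times,\qquad P_0(O_2)=P_1(O_2)=0 .
\end{gathered}
\end{equation}

\begin{proposition}
There is a natural $\Lambda G$-linear map $\phi:\oB_*(G)\to P_*(U,G)$ with $b\phi=\delta$.
\end{proposition}

\begin{proof}
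Let $\theta\in P_2(O_1)$ be the element with $b\theta=[1-x][x]$. For $f\in G^\flat$, let $\phi\{f\}$ be its pull-back under $x\mapsto f$. The two-term relations hold in $P_2(O_1)$ and the five-term relation holds in $P_2(O_2)$, because they hold after applying the injective map $b$. Finally $\theta\,[x]\in P_3(O_1)=0$.
\end{proof}

\subsection{The left inverse}

By (P2) we can define $\sigma_n=s_n\circ\hur:P_n(A)\to\oB_n$.

\begin{lemma}\label{product}
For $n\ge1$, $\beta\in P_n(A)$ and $a\in A^\times$, we have $\sigma_{n+1}(\beta[a])=\pm n\,\sigma_n(\beta)[a]$, with a sign depending only on $n$.
\end{lemma}

\begin{proof}
We may assume that $\beta$ is a based map $(D^{n+1},S^n)\to(X_0,Y_0)$. Let $\alpha\in H_{n+1}(GL_N,M_N)$ represent $\hur\beta$. Regard $a$ as a loop in $BA^\times\to Y_1$. Homotopy classes of maps from $\Pi=(D^{n+1},S^n)\times S^1$ to $(X,Y)$ form a ring, and in this ring
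$$
(\beta+N)\,a=(\beta+Na)+\beta\,(a-1).
$$

We compute the images of the fundamental class of $\Pi$, translated to the zero component. Multiplication by $BA^\times$ restricts on $(BGL_N,BM_N)$ to scalar multiplication, so the left side gives $\alpha\otimes a$. The map $\beta+Na$ gives the Pontryagin product $N(\alpha*a)$. The map $\beta(a-1)$ factors through $(D^{n+1},S^n)\wedge S^1$, where it represents $\pm\beta[a]$.

After a homotopy, this last map is supported in a small half-ball on which $\beta+Na$ is constant. The two homology classes therefore add, and
$$
\pm\hur(\beta[a])=\alpha\otimes a-N(\alpha*a).
$$
By (P3) and (P4), $s_{n+1}$ sends the right side to $\epsilon_n\,n\,s_n(\alpha)[a]$.
\end{proof}

\begin{lemma}\label{weighttwo}
There is a constant $c\in R$, independent of $A$, such that $c\,\sigma_2\phi$ is the identity of $B_2(A)$.
\end{lemma}

\begin{proof}
We first lift the configuration $(\infty,0,1,x)$ to a homology class over $O_1$. Consider the spectral sequence $H_q(GL_2(O_1),\cC_p)$ of $\cC/\cC_0$. The module $\cC_2$ is induced from the sign character of $O_1^\times\times S_3$, so it has no homology. The module $\cC_1$ is induced from the sign character of $M_2$. Hence $H_1(GL_2,\cC_1)$ is the part of $H_1(T)$ on which the transposition $w$ acts by $-1$.

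The boundary map from this group to $H_1(GL_2,\cC_0)=H_1(\Delta)$ is injective, since its composite with the projection to $H_1(T)$ is $\pm(1-w)$. The differential $d^2(\infty,0,1,x)$ lies in its kernel, by comparison with the spectral sequence of $\cC$. So $(\infty,0,1,x)$ survives. We obtain $\alpha\in H_3(GL_2(O_1),\Delta)$ such that $cr(\alpha)=\{f\}$ after any specialization $x\mapsto f\in A$.

Next we claim that $H_2(\Delta(O_2),T(O_2))=0$. By the Hochschild--Serre spectral sequence, it suffices to show that $H_*(T,O_2)$ and $H_0(T,\Lambda^2_\Z O_2)$ vanish. The first does because $\operatorname{diag}(-1,1)$ acts by $-1$. The second is a quotient of the ring $O_2\otimes_\Z O_2/(u\otimes u-1:u\in O_2^\times)$. If $u$ and $1-u$ are units, then $(1-u)(1-u^{-1})=1$ in this ring, so $u^3=-1$. Taking $u=x$, $y$ and $x/y$ gives $2=0$. This proves the claim.

Thus over $O_2$ the class $\alpha$ lifts to some $\alpha'\in H_3(GL_2(O_2),T)$. Projecting $\Delta$ onto $T$ shows that the boundary of $\alpha'$ comes from $H_2(T(O_1))$. By \eqref{universal}, the pair $(X_0,Y_0)$ for $O_2$ is $2$-connected after inverting $6$. By the relative Hurewicz theorem, the image of $\alpha'$ in $H_3(X_0,Y_0)$ is $\hur\beta$ for some $\beta\in P_2(O_2)$.

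The Hurewicz map $\pi_2Y_0\to H_2(Y_0)$ has a natural left inverse, induced by the counit $\Sigma^\infty Y_0\to\bS(O_2^\times)$. Applying it to the boundary of $\alpha'$, we see that $b\beta$ comes from $\Lambda^2O_1^\times$. By \eqref{universal}, $\beta=c\,\phi\{x\}$ for some $c\in R$.

Any $f\in(A^\times)^\flat$ is the image of $x$ under a homomorphism $O_2\to A$. Proposition \ref{crossratio} gives $c\,\sigma_2\phi\{f\}=\pm\{f\}$. We absorb the sign into $c$.
\end{proof}

\begin{theorem}\label{retract}
There are natural maps $\psi:P_n(A)\to\oB_n[1/(n-1)!]$, for $n\ge1$, with the following properties.
\begin{enumerate}
\item[(i)] $\psi(\beta[a])=\psi(\beta)[a]$ for $a\in A^\times$.
\item[(ii)] $\psi\phi(\gamma)=\gamma$ for $\gamma\in\oB_n$.
\item[(iii)] If $b\beta$ is the image of $\omega\in\Lambda^n$, then $\delta\psi(\beta)=\omega$ in $\Lambda^n[1/(n-1)!]$.
\end{enumerate}
Consequently, after inverting $(n-1)!$, the group $H^{n-1}(\oG(A^\times,n))$ is a natural direct summand of the cokernel of $\pi_{n+1}\bS(A^\times)\to K_{n+1}(A)$.
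\end{theorem}

\begin{proof}
Put $\psi=\pm c\,\sigma_n/(n-1)!$, with the sign $+$ for $n=2$. By Lemma \ref{product}, the other signs can be chosen so that (i) holds. Then (ii) follows from Lemma \ref{weighttwo}, since $B_2(A)$ generates $\oB$ over $\Lambda$.

In (iii), $\omega$ maps to zero in $K_n(A)$. Invert $(n-1)!$. By (K4), $\omega$ is zero in $K_n^M(A)=\operatorname{coker}\delta$, so $\omega=\delta\gamma$ for some $\gamma$. Then $\beta-\phi\gamma$ comes from $K_{n+1}(A)$, and $\delta\psi$ kills it by (P1). Hence $\delta\psi\beta=\delta\gamma=\omega$.

Finally, $\phi$ maps $\ker\delta$ into $\ker b$, and $\psi$ maps $\ker b$ back into $\ker\delta$. This proves the last assertion.
\end{proof}

\section{The strong reciprocity theorems}

\subsection{The local residue}

Let $\pi$ be an element of a ring $O$ which is neither a unit nor a zero-divisor. Put $\bar O=O/\pi$ and $G=\pi^\Z\times O^\times$, and let $i_*:\bK(\bar O)\to\bK(O\on\pi)$ be the direct image. A module over $\bA(O)$ is an $\bS(O^\times)$-linear map from an $\bS(O^\times)$-module to a $\bK(O)$-module. By the projection formula,
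$$
\mathbf Z=\big(\bS(\bar O^\times)\to\bK(\bar O)\xrightarrow{i_*}\bK(O\on\pi)\big),
$$
viewed as a single arrow, is such a module.

Since $\bS(G)=\bS(O^\times)\wedge S^1_+$, the cofibre of $\bA(O)\to\bA(O[1/\pi],G)$ is the suspension of a module
$$
\mathbf C=\big(\bS(O^\times)\,e\to\bK(O\on\pi)\big).
$$
Here $e$ is a free generator, the image of $[\pi]$. We normalize the sign of the boundary map so that $e$ goes to the class of $\bar O$.

A path from the image of $e$ to $i_*(1)$ determines a module map $\mathbf C\to\mathbf Z$ which sends $e$ to $1$ and is the identity on $\bK(O\on\pi)$. Fix such a path for $(\Z[s],s)$, and use its image under $s\mapsto\pi$ in general. We obtain an $\bA(O)$-linear map
$$
\partial_\pi:\bA(O[1/\pi],G)\to\Sigma\mathbf C\to\Sigma\mathbf Z,
$$
natural in the pair $(O,\pi)$.

By (K2) we have $\bF(\Z[v^{\pm1}])=\bF(\Z)\wedge S^1_+$, and
\begin{equation}\label{laurent}
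P_j(\Z[v^{\pm1}])=0\qquad(j\le2).
\end{equation}
In particular, $\partial_\pi$ is unchanged when $\pi$ is multiplied by a unit $v$, up to a homotopy which is constant on the second component. Indeed, it suffices to check this for $(\Z[s,v^{\pm1}],s)$. There $i_*$ is an equivalence, so the choices of lifting form a torsor under $P_0(\Z[v^{\pm1}])=0$.

For $(O,\pi)=(A[[s]],s)$, restriction of scalars $\bK(A[[s]]\on s)\to\bK(A)$ is a left inverse of $i_*$. Composing with it gives an $\bA(A)$-linear map
$$
\partial:\bA(A((s)),G_s)\to\Sigma\bA(A).
$$

\begin{proposition}\label{localres}
We have $\partial=\res$ on $\Lambda G_s$, and $\partial\phi=\phi\res$ on $\oB(G_s)$.
\end{proposition}

\begin{proof}
Let $O=A[[s]]$. The map $\partial_s$ vanishes on $\bA(O)$. Its composite with multiplication by $[s]$ is a module map $\bA(O)\to\mathbf Z$ sending $1$ to $1$. So that composite is reduction modulo $s$, followed by $i_*$. This proves the first assertion. It also proves the second for $\{f\}\omega$ when $f$ and $1-f$ are units of $O$.

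Otherwise $\res(\{f\}\omega)=0$. By the two-term relations, we may assume that $f=vs^m$ with $v\in O^\times$ and $m>0$. By linearity over $\Lambda O^\times$, it suffices to show that $\partial_s$ kills $\phi\{f\}$ and $\phi\{f\}[s]$. By naturality, we may replace $O$ by the regular ring $\Z[s,v^{\pm1},(1-vs^m)^{-1}]$. Then $\mathbf Z\simeq\bA(\Z[v^{\pm1}])$, and both elements vanish by \eqref{laurent}.
\end{proof}

\subsection{Good functions}\label{good}

\begin{proof}[Proof of Theorem A]
Let $Z\subseteq\cP$ be finite, $U$ its complement in $C$, and $G_Z$ the group of good units on $U$. Expansion along $c\in Z$, followed by $\partial$, gives a map $\partial_c$. Consider the $\bS(A^\times)$-linear map of arrows
$$
\sum_{c\in Z}\partial_c:\ \bA(U,G_Z)\to\Sigma\bA(A).
$$
By (K1), its second component is the composite
$$
\bK(U)\to\Sigma\bK(C\on Z)\to\Sigma\bK(C)\to\Sigma\bK(A),
$$
where the last arrow is the direct image. The first two arrows form a cofibre sequence, so this composite has a canonical null-homotopy. Therefore $\sum\partial_c$ factors canonically through the arrow $(\bS(G_Z)\to0)$. Passing to fibres, we get an $\bS(A^\times)$-linear map
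$$
H_Z:\bS(G_Z)\to\Sigma\bF(A)
$$
such that
\begin{equation}\label{homotopy}
H_Z\,b=\sum_c\partial_c\ \text{ on }P_*(U,G_Z),\qquad b\,H_Z=\sum_c\partial_c\ \text{ on }\pi_*\bS(G_Z).
\end{equation}

These maps are compatible with enlarging $Z$. Indeed, for a new section $c$, the restriction of $\partial_c$ to $\bA(U,G_Z)$ factors through $\bA(A[[s]])\to\Sigma\mathbf C$, which is canonically null. On second components, this null-homotopy is the one that identifies $\bK(C\on Z)$ with a summand of $\bK(C\on Z\cup c)$. Since the localization sequence is natural in $Z$, the map $H_{Z\cup c}$ restricts to $H_Z$.

Now $\oG(G,n)=\varinjlim_Z\oG(G_Z,n)$. So the $H_Z$ define $H:\Lambda^nG\to P_{n-1}(A)$, and we put $h=\psi H$. For $\gamma\in\oB_n(G)$, \eqref{homotopy}, Proposition \ref{localres} and Theorem \ref{retract}(ii) give
$$
h\delta\gamma=\psi Hb\phi\gamma=\psi\sum_c\partial_c\phi\gamma=\psi\phi\Res\gamma=\Res\gamma .
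$$
For $\omega\in\Lambda^nG$, the element $bH\omega$ is the image of $\Res\omega$. So $\delta h\omega=\Res\omega$ by Theorem \ref{retract}(iii).

Both $H$ and $\psi$ are $\Lambda$-linear, hence so is $h$. On $\Lambda^2G$ the same formula takes values in $\oB_1=0$, and so $h(\Lambda^2G\wedge A^\times)=0$. Every map and null-homotopy used commutes with base change in $A$.
\end{proof}

\subsection{Arbitrary functions}

In this subsection $A$ is Artinian with algebraically closed residue field. The second component of $\partial$ gives a map $\partial:K_n(A((s)))\to K_{n-1}(A)$.

\begin{lemma}\label{symbols}
For $f_1,\dots,f_n\in A((s))^\times$, the element $\partial([f_1]\cdots[f_n])\in K_{n-1}(A)$ lies in the image of $\Lambda^{n-1}$.
\end{lemma}

\begin{proof}
This is clear for $n=1$, so let $n\ge2$. We first show that $f_n$ may be multiplied by any $u\in1+s^MA[[s]]$, if $M$ is large in terms of the other $f_i$. By (K1), the boundary of $[f_1]\cdots[f_{n-1}]$ in $K_{n-2}(A[[s]]\on s)$ comes from the subcategory of modules killed by $s^M$, for some $M$. On this subcategory $K_*(A[[s]])$ acts through $K_*(A[s]/s^M)$. So the product of the boundary with $[u]$ vanishes, as required. By symmetry the same holds for each $f_i$.

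We may therefore replace the $f_i$, one after another, by Laurent polynomials $g_i+s^{M_i}(s+a_i)$. Here $M_i$ is large, $g_i$ is the part of $f_i$ of degree less than $M_i$, and $a_i\in A$ is arbitrary. Modulo $\m$, the non-zero roots of this polynomial lie in the fibre over $a_i$ of the function $-s-s^{-M_i}g_i$. That function is separable, as it has a simple pole at $\infty$. So for general $a_i$ these roots are simple, and are different for different $i$. They lift to $A$ by Hensel's lemma.

The new $f_i$ are functions on $\PP^1_A$ which are good along these roots and along $\infty$, and are units elsewhere except at $0$. The sum of all their residues in $K_{n-1}(A)$ vanishes by localization. The residues away from $0$ come from $\Lambda^{n-1}$ by Proposition \ref{localres}. Hence so does the residue at $0$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Tensor all groups and spectra with $\Q$, so that $\pi_*\bS(G)=\Lambda G$. Choose a basis of a complement of $G_s\otimes\Q$ in $A((s))^\times\otimes\Q$, and one of a complement of $A^\times\otimes\Q$ in $G_s\otimes\Q$. This gives a decomposition of $\bS(A^\times)$-modules
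$$
\bS(A((s))^\times)\simeq\bS(G_s)\oplus\mathbf N,
$$
where $\mathbf N$ is free on a set of symbols. By Lemma \ref{symbols}, the map $\mathbf N\to\bK(A((s)))\to\Sigma\bK(A)$ lifts to $\Sigma\bS(A^\times)$. Fix a lifting. It extends $\partial$ to an $\bS(A^\times)$-linear map
$$
\partial':\bA(A((s)))\to\Sigma\bA(A)
$$
with the same second component.

Put $\res'=\partial'$ on $\Lambda A((s))^\times$ and $\res'=\psi\partial'\phi$ on $\oB(A((s))^\times)$. Theorem \ref{retract}(iii) now reads $\delta\psi=b$, so $\res'$ commutes with $\delta$. It is $\Lambda$-linear. It extends $\res$, by Proposition \ref{localres} and Theorem \ref{retract}(ii).

Given $C$ and the uniformizers, let $Z$ run over the finite sets of closed points. Repeat \S\ref{good} with $\partial'$ in place of $\partial$ and $\cO(U)^\times$ in place of $G_Z$. The construction of $H_Z$, and its compatibility with enlarging $Z$, use only the second component of $\partial$ and its restriction to $\bA(A[[s]])$. So we obtain a $\Lambda$-linear map $H':\Lambda^n\cO_{C,\eta}^\times\to P_{n-1}(A)$ which extends $H$ and satisfies \eqref{homotopy} for $\partial'$. For $h'=\psi H'$ we get
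$$
h'\delta=\psi H'b\phi=\sum_c\psi\partial'_c\phi=\sum_c\res'_c,\qquad\delta h'=bH'=\sum_c\res'_c .
$$
The sums are finite on each element, since a given function is a unit at almost all points.
\end{proof}

\begin{remark}
The uniformizers cannot be left out of Theorem B: no additive map agrees with the residue of good elements for all uniformizers at once. Take $A=k_2$ in characteristic $0$ and $\omega=[e^s][e^{\lambda s}]$, with $\lambda\in k\setminus\Q$. The residues of $[s-t]\omega$ and $[s+t]\omega$, for the uniformizers $s-t$ and $s+t$, both equal $[e^t][e^{\lambda t}]\ne0$. But $[s-t]+[s+t]=2[s]$, and the residue of $[s]\omega$ is zero.
\end{remark}

\subsection{Comparison with the infinitesimal Chow dilogarithm}

Let $k$ be algebraically closed of characteristic $0$, and $C$ a smooth projective curve of genus $g$ over $k_2$. Let $\cP$ have one section through each closed point. We recall two facts from \cite[\S 1 and Corollary 3.2.3]{U1}. First, there is a map $\ell:\Lambda^2k[[t]]^\times\to k$ such that $\ell\circ\delta$ factors through $B_2(k_2)$, where it is the additive dilogarithm $\ell i_2$. Second, if $C$ and a triple of good functions lift to $k[[t]]$, remaining good, then the infinitesimal Chow dilogarithm $\rho$ of the triple is $\ell\circ\Res$ of the lifting.

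\begin{proposition}
We have $\ell i_2\circ h=\rho$ on $\Lambda^3G(C,\cP)$. Hence the infinitesimal part of $h$ is the homotopy of \cite[Theorem 3.4.4]{U1}.
\end{proposition}

\begin{proof}
If $\omega$ has a good lifting $\tilde\omega$, then Theorem A over $k[[t]]$ and base change give
$$
\ell i_2(h\omega)=\ell(\delta h\tilde\omega)=\ell(\Res\tilde\omega)=\rho(\omega).
$$

Now let $\omega=[f_1][f_2][f_3]$ be arbitrary. Both sides depend only on the members of $\cP$ in the divisors of the $f_i$, so we may alter $\cP$ elsewhere. Choose disjoint divisors $D_1,D_2,D_3$ away from these members, each a sum of $2g+1$ disjoint sections. Let $u_i\in H^0(C,\cO(D_i))$ be general. Its zeros and poles are simple, and avoid those of the other five functions. After altering $\cP$, the $u_i$ are good. By multilinearity, it suffices to treat triples $(f'_1,f'_2,f'_3)$ with $f'_i\in\{u_i,f_i/u_i\}$.

Lift $C$ and the sections involved to $k[[t]]$. Suppose that the lifted divisor of $f'_i$ is principal modulo $t^j$, with $j\ge2$. The obstruction modulo $t^{j+1}$ lies in $H^1(C_k,\cO)$. Moving the sections of $D_i$ to order $t^j$ changes it by an arbitrary element of the image of $H^0(C_k,\cO(D_i)|_{D_i})$. This image is everything, since $\deg D_i>2g-2$. The move does not affect the other two divisors. By induction and the existence theorem of formal geometry, all three lifted divisors can be made principal. After adjusting constants, the triple has a good lifting.

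The homotopy of \cite{U1} is determined by its composites with $\ell i_2$ and $\delta$, which are $\rho$ and the infinitesimal part of $\Res$. This gives the second assertion.
\end{proof}

\end{document}
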